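\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Sh}{\mathbf{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Splitting for hypersurfaces with a maximal ray]{A short proof of the
splitting theorem for spacelike hypersurfaces with a maximal ray}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a globally hyperbolic spacetime, a lower bound on the timelike Ricci
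curvature and a suitable upper bound on the mean curvature of a future
causally complete hypersurface $\Sigma$ limit the length of $\Sigma$-rays.
Graf showed that if one ray attains the limit, then $I^{+}(\Sigma)$ is a
warped product. Her proof combines the regularity theory of Busemann functions
with a maximum principle for $\mathcal{C}^{0}$ hypersurfaces.

We prove the full theorem without either tool. The main step is one explicit
smooth deformation of a coordinate ball in $\Sigma$, followed by the focusing
argument of Hawking's singularity theorem. Only textbook results are quoted.
\end{abstract}

\maketitle

\section{Introduction}

Comparison theorems often have a rigid borderline case, in which one extremal
geodesic forces the whole manifold to be a model space. A standard Riemannian
example is the splitting theorem of Cheeger and Gromoll \cite{CG}. Its
counterpart for hypersurfaces is due to Kasue \cite{Kas} (see also \cite{CK}):

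\begin{thm*}[Kasue]
A complete, connected, non-compact Riemannian manifold with $\Ric\geq0$ whose
boundary $N$ is non-empty, compact and mean convex is isometric to
$[0,\infty)\times N$.
\end{thm*}

For spacetimes, splitting along a timelike line was established by Eschenburg
\cite{Esc}, Galloway \cite{GalLine} and Newman \cite{New}. Galloway
\cite[Thm.~C]{GalRay} also treated rays issuing from a spacelike hypersurface
of zero mean curvature, a borderline case of Hawking's singularity theorem.
For general curvature bounds, the relevant comparison theory was developed by
Treude and Grant \cite{TG}, and the rigidity statement is the main theorem of
Graf \cite[Thm.~5.12]{Graf}. (The terminology is recalled in
section~\ref{sec:def}.)

\begin{thm*}[Graf]
Let $(M,g)$ be a globally hyperbolic spacetime of dimension $n\geq2$ with
$\Ric(v,v)\geq-(n-1)\kappa\,g(v,v)$ for timelike $v$. Let $\Sigma$ be a
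smooth, connected, spacelike, acausal, future causally complete hypersurface
with $H_{\Sigma}\leq\beta$, where $\kappa>0$ or
$\beta\leq-(n-1)\sqrt{|\kappa|}$. Let $f$ solve
\begin{equation}\label{eq:f}
f''+\kappa f=0,\qquad f(0)=1,\qquad f'(0)=\frac{\beta}{n-1},
\end{equation}
and let $b\in(0,\infty]$ be its first positive zero ($b=\infty$ if there is
none). If there is a $\Sigma$-ray of length $b$, then $I^{+}(\Sigma)$ is
isometric to $\bigl((0,b)\times\Sigma,\,-dt^{2}+f(t)^{2}g|_{\Sigma}\bigr)$.
\end{thm*}

The proof in \cite{Graf} requires the regularity of the Busemann function near
the ray, the existence of timelike asymptotes, and weak mean curvature and
Hessian bounds for the level sets. The maximum principle for $\mathcal{C}^{0}$
spacelike hypersurfaces of Andersson, Galloway and Howard \cite{AGH} then
yields a local splitting, which is extended with the help of the cut function.
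Galloway and Garc\'ia-Heveling \cite[Thm.~4]{GGH} found a shorter proof for
$\kappa=-1$, $\beta=-(n-1)$, assuming that $\Sigma$ is a Cauchy hypersurface
and that all its normal geodesics are future complete. It replaces the Busemann
function by the horospheres of \cite{GV}, but still rests on \cite{AGH}.
Minguzzi's recent variant for compact Cauchy hypersurfaces
\cite[Thm.~7.23]{Min} likewise applies a maximum principle to a rough level
set of a Busemann function.

Our aim is a proof of the whole theorem in which every hypersurface is smooth
and no asymptote has to be constructed. Let $\gamma$ be the ray, and suppose
that the mean curvature comparison is strict somewhere along the normal
geodesic from a point $x\in\Sigma$. Take a coordinate ball centered at $x$ that
contains $\gamma(0)$, and move $\Sigma$ slightly to the past inside the ball and
to the future just outside it. For a suitable profile, no normal geodesic of
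the deformed ball stays free of focal points up to a certain time $r<b$. But
the longest curve from the deformed hypersurface to $\gamma(r)$ starts in the
deformed ball and has length at least $r$, a contradiction. Since $x$ is
arbitrary, this determines the metric along all normal geodesics at once.

The ingredients have precedents. For compact Cauchy hypersurfaces, Andersson
and Galloway \cite[Prop.~3.4]{AG} obtained rigidity by deforming the
hypersurface until the mean curvature inequality is strict, using a mean
curvature flow. This is the closest earlier argument we know. Our profile is
the exponential barrier of Hopf \cite{Hopf} and Calabi \cite{Cal}, which also
underlies the maximum principles used in \cite{EH84,GalLine,AGH}. Capturing a
minimizer by a perturbation that improves the curvature on an annulus is
familiar from Liu's work \cite{Liu} on minimal surfaces. Finally, the way we use
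global hyperbolicity to extend the normal geodesics is adapted from
\cite[Lem.~5.11, Thms.~5.12 and~6.2]{Graf}. What we add is the observation that
the barrier can be applied directly to $\Sigma$, and that the ray then takes
the place of compactness.

\bigskip

The paper is organized as follows. Section~\ref{sec:def} collects the
definitions and the textbook facts we quote, and section~\ref{sec:comp} derives
the focusing estimate. The deformation is carried out in
section~\ref{sec:rigid}. In section~\ref{sec:split} we show that the normal
exponential map is a global isometry.

\subsection*{Notation}

$(M,g)$ is a smooth, connected, time-oriented, globally hyperbolic Lorentzian
manifold of dimension $n\geq2$, and $m:=n-1$. We use
$\mathbf{R}(X,Y)=[\nabla_{X},\nabla_{Y}]-\nabla_{[X,Y]}$. Hypersurfaces are
smooth and have no boundary. A spacelike hypersurface has future unit normal
$\n$, shape operator $\Sh=\nabla\n$, mean curvature $H=\operatorname{tr}\Sh$
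and intrinsic Laplacian $\Delta=\operatorname{div}\grad$. We write
$h:=g|_{\Sigma}$.

\section{Definitions}\label{sec:def}

The time separation $\tau(p,q)$ is the supremum of the lengths $L$ of future
directed causal curves from $p$ to $q$, and is zero if there are none. For
$q\in J^{+}(\Sigma)$ we put $\tau_{\Sigma}(q):=\sup_{y\in\Sigma}\tau(y,q)$.

\begin{defn}[Cosmological comparison condition]
A set $\Sigma$ is \emph{future causally complete} (FCC) if
$J^{-}(q)\cap\Sigma$ is relatively compact in $\Sigma$ for every
$q\in J^{+}(\Sigma)$. The triple $(M,g,\Sigma)$ satisfies $CCC(\kappa,\beta)$
if $\Sigma$ is a connected, spacelike, acausal, FCC hypersurface with
$H_{\Sigma}\leq\beta$, and $\Ric(v,v)\geq m\kappa$ for all unit timelike $v$.
\end{defn}

From now on we assume $CCC(\kappa,\beta)$ with $\kappa>0$ or
$\beta\leq-m\sqrt{|\kappa|}$, and we take $f$ and $b$ from \eqref{eq:f}. In the
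notation of \cite{Graf}, $f=f_{\kappa,\beta}/f_{\kappa,\beta}(0)$ and
$b=b_{\kappa,\beta}$. If $\kappa\leq0$ and $\beta=-m\sqrt{|\kappa|}$, then
$b=\infty$ and $f(t)=e^{-\sqrt{|\kappa|}\,t}$. In the remaining cases
$b<\infty$, and so $f(t)\leq C(b-t)$ on $[0,b)$. Either way,
\begin{equation}\label{eq:div}
\sup_{[0,b)}f<\infty\qquad\text{and}\qquad
\int_{0}^{b}\frac{dt}{f}=\int_{0}^{b}\frac{dt}{f^{2}}=\infty .
\end{equation}
The \emph{model metric} on $[0,b)\times\Sigma$ is
$\bar g:=-dt^{2}+f(t)^{2}h$.

\begin{defn}[Maximal ray]
A \emph{maximal $\Sigma$-ray} is a future inextendible, unit-speed timelike
geodesic $\gamma:[0,b)\to M$ with $\gamma(0)\in\Sigma$ and
$\tau_{\Sigma}(\gamma(t))=t$ for all $t\in[0,b)$.
\end{defn}

\begin{defn}[Normal exponential map]
For a point $y$ of a spacelike hypersurface $N$, let $\gamma_{y}$ be the
inextendible geodesic with $\dot\gamma_{y}(0)=\n(y)$, and set
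$E(t,y):=\gamma_{y}(t)$. The point $\gamma_{y}(t)$ is \emph{focal} if $dE$ is
singular at $(t,y)$. We call $(t,y)\in[0,\infty)\times N$ \emph{regular} if
$\gamma_{y}$ is defined and has no focal point on $[0,t]$.
\end{defn}

The regular points form an open subset of $[0,\infty)\times N$. On it the Gauss
lemma gives
\begin{equation}\label{eq:gauss}
E^{*}g=-dt^{2}+h_{t},\qquad \partial_{t}h_{t}=2h_{t}(\Sh\,\cdot,\cdot),
\end{equation}
where $\Sh=\Sh(t,y)$ is the shape operator of the slice $\{t\}\times N$. We
write $H(t,y)$ for its trace.

The following facts can be found in \cite{ON}: see 14.16, 14.19 and 14.21 for
(1), 14.13 and 14.22 for (2), and 10.26 and 10.34 for (3). The definitions of
global hyperbolicity in \cite{ON} and \cite{Graf} are equivalent by \cite{BS}.

\begin{prop}\label{prop:facts}\leavevmode
\begin{enumerate}
\item The function $\tau$ is finite and continuous, and
$\tau(p,q)+\tau(q,q')\leq\tau(p,q')$ for $p\leq q\leq q'$. If $\tau(p,q)>0$,
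some timelike geodesic from $p$ to $q$ has length $\tau(p,q)$.
\item The sets $J^{\pm}(q)$ are closed, and no future inextendible causal
curve is contained in one of the compact sets $J^{+}(p)\cap J^{-}(q)$.
\item If a unit-speed geodesic $\sigma:[0,\ell]\to M$ is a longest future
directed timelike curve from a spacelike hypersurface $N$ to $\sigma(\ell)$,
then it is normal to $N$ and has no focal point on $[0,\ell)$.
\end{enumerate}
\end{prop}

In particular, a maximal $\Sigma$-ray starting at $p$ coincides with
$\gamma_{p}$ on $[0,b)$.

\section{Comparison results}\label{sec:comp}

We need two classical computations, which we include for completeness.

\begin{lem}[Variation of mean curvature]\label{lem:var}
Let $F_{\eps}$ be a smooth family of spacelike embeddings of an $m$-manifold
into $M$ with $\partial_{\eps}F_{\eps}|_{\eps=0}=\psi\n$, and let $H_{\eps}$ be
their mean curvatures. Then
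\[
\partial_{\eps}H_{\eps}|_{\eps=0}=\Delta\psi-V\psi,
\qquad V:=|\Sh|^{2}+\Ric(\n,\n).
\]
\end{lem}

\begin{proof}
In local coordinates put $X_{i}:=\partial_{i}F_{\eps}$, and let a dot denote the
(covariant) $\eps$-derivative at $\eps=0$. Then
$\dot X_{i}=\nabla_{i}(\psi\n)=(\partial_{i}\psi)\n+\psi\Sh X_{i}$, so
$g(\n,X_{i})=0$ and $g(\n,\n)=-1$ give $\dot\n=\grad\psi$. Differentiating
$\nabla_{i}\n=S_{i}^{j}X_{j}$ yields
\[
\nabla_{i}\grad\psi+\psi\,\mathbf{R}(\n,X_{i})\n
=\dot S_{i}^{j}X_{j}+S_{i}^{j}\bigl((\partial_{j}\psi)\n+\psi\Sh X_{j}\bigr).
\]
The trace of the tangential part is
$\Delta\psi-\psi\Ric(\n,\n)=\dot H+\psi|\Sh|^{2}$.
\end{proof}

The second is a form of the Riccati comparison (cf.\ \cite{EH90,TG}).

\begin{defn}[Defect]
For any spacelike hypersurface $N$ and any regular point $(t,y)$ with $t<b$, set
\[
D(t,y):=f(t)^{2}\left(\frac{f'(t)}{f(t)}-\frac{H(t,y)}{m}\right).
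\]
In particular $D(0,\cdot)=(\beta-H_{N})/m$.
\end{defn}

\begin{lem}[Focusing]\label{lem:focus}
With $\Sh^{\circ}$ denoting the trace-free part of $\Sh$,
\begin{equation}\label{eq:D}
\partial_{t}D\geq\frac{D^{2}}{f^{2}}+\frac{f^{2}}{m}\,|\Sh^{\circ}|^{2}.
\end{equation}
If $0\leq s<r<b$, the points $(t,y)$ are regular for all $t\in[0,r)$, and
$D(s,y)\geq\delta>0$, then $\int_{s}^{r}f^{-2}\,dt\leq1/\delta$.
\end{lem}

\begin{proof}
Put $u:=f'/f$ and $\theta:=H/m$. Then $u'=-u^{2}-\kappa$, while
Lemma~\ref{lem:var} with $\psi=1$ (the Raychaudhuri equation) gives
$\theta'\leq-\theta^{2}-\kappa-|\Sh^{\circ}|^{2}/m$. Hence
\[
\frac{\partial_{t}D}{f^{2}}=2u(u-\theta)+u'-\theta'
\geq(u-\theta)^{2}+\frac{|\Sh^{\circ}|^{2}}{m},
\]
which is \eqref{eq:D}. For the second claim, $D(\cdot,y)$ is nondecreasing and
therefore positive on $[s,r)$. Now integrate $\partial_{t}(-1/D)\geq f^{-2}$
over this interval.
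\end{proof}

\section{Rigidity along the normal geodesics}\label{sec:rigid}

From here on $\gamma_{y}$, $E$ and $D$ refer to $N=\Sigma$. The next
proposition is the core of the proof.

\begin{prop}[The defect vanishes]\label{prop:main}
If there is a maximal $\Sigma$-ray $\gamma$, then $D(t,x)=0$ at every regular
point $(t,x)$ with $t<b$.
\end{prop}

\begin{proof}
Let $p:=\gamma(0)$. Since $H_{\Sigma}\leq\beta$, \eqref{eq:D} shows that
$D\geq0$. Suppose that $D(t_{0},x)>0$ at some regular point with $t_{0}<b$.
Choose a compact neighborhood $W$ of $x$ in $\Sigma$ such that $(t_{0},y)$ is
regular and $D(t_{0},y)>0$ for all $y\in W$.

\smallskip\noindent\emph{Step 1: the deformation.}
As $\Sigma$ is connected, $x$ and $p$ lie in an open set $U\subset\Sigma$
diffeomorphic to $\mathbb{R}^{m}$, for instance a thin tube around an embedded
arc through both points. Choose a diffeomorphism $z:U\to\mathbb{R}^{m}$ with
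$z(x)=0$ and $|z(p)|\leq1$, put $\rho:=|z|^{2}$, and consider the compact sets
\[
B:=\{\rho\leq2\},\qquad K:=\{\rho\leq1\},\qquad
A:=K\setminus\operatorname{int}W .
\]
For $\lambda>0$ the function $\psi:=1-e^{\lambda(1-\rho)}$ is nonpositive on $K$
and positive on $B\setminus K$. On $K$ we have
$|\psi|\leq e^{\lambda(1-\rho)}$, and thus
\[
\Delta\psi-V\psi\leq e^{\lambda(1-\rho)}
\bigl(-\lambda^{2}|\grad\rho|^{2}+\lambda\Delta\rho+|V|\bigr).
\]
The only critical point of $\rho$ is $x\notin A$, so we can fix $\lambda$ so
large that
\begin{equation}\label{eq:barrier}
\Delta\psi-V\psi<0\quad\text{on }A .
\end{equation}
For small $|\eps|$ the map $F_{\eps}(y):=\gamma_{y}(\eps\psi(y))$ is a spacelike
embedding of $B$. Let $D_{\eps}$ be the defect of the hypersurface
$\Sigma_{\eps}:=F_{\eps}(\operatorname{int}B)$, whose points we label by
$y\in\operatorname{int}B$.

\smallskip\noindent\emph{Step 2: the deformed ball focuses before time $b$.}
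For all sufficiently small $\eps>0$ the following hold.
\begin{enumerate}
\item[(a)] $D_{\eps}(0,y)>0$ for all $y\in A$. Indeed, $H_{\Sigma}\leq\beta$,
and $\partial_{\eps}H_{\eps}|_{\eps=0}<0$ on the compact set $A$ by
Lemma~\ref{lem:var} and \eqref{eq:barrier}.
\item[(b)] $(t_{0},y)$ is regular for $\Sigma_{\eps}$ and
$D_{\eps}(t_{0},y)>0$ for all $y\in K\cap W$. Indeed, this is true for $\eps=0$,
the set $K\cap W$ is compact, and geodesics depend smoothly on their initial
data.
\end{enumerate}
Fix such an $\eps$, and let $\delta>0$ be a common lower bound for the defects
in (a) and (b). By \eqref{eq:div} there is $r\in(t_{0},b)$ with
$\int_{t_{0}}^{r}f^{-2}\,dt>1/\delta$. Applying Lemma~\ref{lem:focus} with $s=0$
for $y\in A$ and with $s=t_{0}$ for $y\in K\cap W$, we conclude:
\begin{equation}\label{eq:nofree}
\text{no normal geodesic of $\Sigma_{\eps}$ from $F_{\eps}(K)$ is defined and
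free of focal points on $[0,r)$.}
\end{equation}

\smallskip\noindent\emph{Step 3: the ray produces such a geodesic.}
Consider the continuous function $\ell(y):=\tau(F_{\eps}(y),\gamma(r))$ on $B$.
Since $\psi(p)\leq0$, the point $F_{\eps}(p)$ lies on $\gamma_{p}$ at a
nonpositive time, so $\ell(p)\geq r$. On $B\setminus K$ we have $\ell<r$: if
$y\in B\setminus K$ and $\ell(y)>0$, then $y\ll F_{\eps}(y)\ll\gamma(r)$, and
hence
\[
\ell(y)<\eps\psi(y)+\ell(y)\leq\tau(y,\gamma(r))\leq\tau_{\Sigma}(\gamma(r))=r .
\]
So $\ell$ attains its maximum over $B$ at a point
$y_{0}\in K\subset\operatorname{int}B$, and $\ell(y_{0})\geq r$. A geodesic of
length $\ell(y_{0})$ from $F_{\eps}(y_{0})$ to $\gamma(r)$ is a longest curve
from $\Sigma_{\eps}$ to $\gamma(r)$. By Proposition~\ref{prop:facts}(3) it is
normal to $\Sigma_{\eps}$ and has no focal point on $[0,r)$. This contradicts
\eqref{eq:nofree}.
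\end{proof}

Let $\Omega$ be the set of all $(t,x)\in[0,b)\times\Sigma$ for which
$\gamma_{x}(t)$ is defined. It is open in $[0,b)\times\Sigma$.

\begin{cor}\label{cor:iso}
If there is a maximal $\Sigma$-ray, then $E^{*}g=\bar g$ on $\Omega$.
\end{cor}

\begin{proof}
At the regular points of $\Omega$ we have $D\equiv0$, so \eqref{eq:D} forces
$\Sh^{\circ}=0$. Thus $\Sh=(f'/f)\,\mathrm{id}$, and \eqref{eq:gauss} integrates
to $h_{t}=f(t)^{2}h$, that is, $E^{*}g=\bar g$. If some $\gamma_{x}$ had a first
focal point at a time $T<b$, this identity would hold at $(T,x)$ by continuity.
As $\bar g$ is nondegenerate, $dE$ would be nonsingular there, which is absurd.
So all points of $\Omega$ are regular.
\end{proof}

\section{Splitting from a maximal ray}\label{sec:split}

It remains to see that $E$ is defined on all of $(0,b)\times\Sigma$ and maps it
bijectively onto $I^{+}(\Sigma)$. Both follow from one property of the model:
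an observer can move from any vertical line to any other while losing
arbitrarily little proper time.

\begin{lem}\label{lem:model}
Let $x,y\in\Sigma$ and $t_{0}\in[0,b)$. For all $r<b$ sufficiently close to $b$
there is a smooth $\bar g$-timelike curve $\alpha_{r}(t)=(t,c_{r}(t))$,
$t\in[t_{0},r]$, from $(t_{0},x)$ to $(r,y)$, such that
$r-L(\alpha_{r})\to t_{0}$ as $r\nearrow b$.
\end{lem}

\begin{proof}
Take a smooth curve $c:[0,1]\to\Sigma$ from $x$ to $y$, and a bound $d$ for its
$h$-speed. Put
\[
\eta(t):=\int_{t_{0}}^{t}\frac{ds}{f(s)},\qquad
c_{r}(t):=c\bigl(\eta(t)/\eta(r)\bigr).
\]
Then $f|\dot c_{r}|_{h}\leq d/\eta(r)$, and $\eta(r)\to\infty$ by
\eqref{eq:div}. So $\alpha_{r}$ is timelike once $\eta(r)>d$. Using
$\sqrt{1-a}\geq1-a$ for $a\in[0,1]$ and $r-t_{0}\leq\eta(r)\sup f$, we get
\[
0\leq r-t_{0}-L(\alpha_{r})\leq(r-t_{0})\frac{d^{2}}{\eta(r)^{2}}
\leq\frac{d^{2}\sup f}{\eta(r)}\longrightarrow0 .\qedhere
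\]
\end{proof}

\begin{thm}[Maximal ray splitting]\label{thm:main}
Let $(M,g,\Sigma)$ satisfy $CCC(\kappa,\beta)$, where $\kappa>0$ or
$\beta\leq-(n-1)\sqrt{|\kappa|}$, and let $\gamma$ be a maximal $\Sigma$-ray.
Then the normal exponential map is an isometry
\[
E:\bigl((0,b)\times\Sigma,\,-dt^{2}+f(t)^{2}g|_{\Sigma}\bigr)
\longrightarrow\bigl(I^{+}(\Sigma),g\bigr).
\]
\end{thm}

\begin{proof}
Let $p:=\gamma(0)$. By Corollary~\ref{cor:iso}, $E$ maps future directed
$\bar g$-timelike curves in $\Omega$ to future directed timelike curves of the
same length.

\smallskip\noindent\emph{$E$ is defined everywhere.}
Given $(t_{0},x)\in[0,b)\times\Sigma$, let $\alpha_{r}(t)=(t,c_{r}(t))$ be a
curve from $(t_{0},x)$ to $(r,p)$ as in Lemma~\ref{lem:model}. Its endpoint
lies in the open set $\Omega$. If the curve is not contained in $\Omega$, there
is a largest $s\in[t_{0},r)$ with $\alpha_{r}(s)\notin\Omega$. For
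$y:=c_{r}(s)$, the geodesic $\gamma_{y}|_{[0,T)}$ is then future inextendible
for some $T\leq s$. For $t\in(s,r)$, the timelike curve
$E\circ\alpha_{r}|_{[t,r]}$ joins $\gamma_{c_{r}(t)}(t)$ to $\gamma(r)$, so
\[
\gamma_{c_{r}(t)}(t')\in J^{-}(\gamma(r))\qquad\text{for all }t'\in[0,T).
\]
Letting $t\searrow s$ and using that $J^{-}(\gamma(r))$ is closed, we find
$\gamma_{y}([0,T))\subset J^{+}(y)\cap J^{-}(\gamma(r))$. This contradicts
Proposition~\ref{prop:facts}(2). Hence $\Omega=[0,b)\times\Sigma$, and $E$ is a
local isometry from $(0,b)\times\Sigma$ into $I^{+}(\Sigma)$.

\smallskip\noindent\emph{$E$ is injective.}
For $t_{0}>0$, the curves $E\circ\alpha_{r}$ and the reverse triangle inequality
give
\[
t_{0}\leq\tau_{\Sigma}(E(t_{0},x))
\leq\tau_{\Sigma}(\gamma(r))-L(\alpha_{r})=r-L(\alpha_{r})
\longrightarrow t_{0}\qquad(r\nearrow b).
\]
So $\tau_{\Sigma}(E(t,x))=t$ on $(0,b)\times\Sigma$. Since $E$ is a local
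isometry, $\tau_{\Sigma}$ is smooth on its image, with gradient
$-\dot\gamma_{x}(t)$ at $E(t,x)$. The point $E(t,x)$ therefore determines $t$ and
$\dot\gamma_{x}(t)$, and hence also $x$.

\smallskip\noindent\emph{$E$ is surjective.}
Let $q\in I^{+}(\Sigma)$. The set $J^{-}(q)\cap\Sigma$ is compact because
$\Sigma$ is FCC and $J^{-}(q)$ is closed. So $\tau(\cdot,q)$ attains its maximum
$\ell>0$ over $\Sigma$ at some point $x$, and $q=\gamma_{x}(\ell)$ by
Proposition~\ref{prop:facts}(1) and (3). Suppose that $\ell\geq b$. For each
$t\in[0,b)$, Lemma~\ref{lem:model} joins $(t,p)$ to $(r,x)$ for some $r<b$, so
that $\gamma(t)\ll\gamma_{x}(r)\ll q$. The future inextendible curve $\gamma$
then lies in $J^{+}(p)\cap J^{-}(q)$, again contradicting
Proposition~\ref{prop:facts}(2). Thus $\ell<b$ and $q=E(\ell,x)$.
\end{proof}

\begin{rem}
The restriction on $\kappa$ and $\beta$ enters only through \eqref{eq:div}.
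Future causal completeness is used only for surjectivity, so without it $E$ is
still an isometry onto an open subset of $I^{+}(\Sigma)$.
\end{rem}

\end{document}
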